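\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cI}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\Law}{\mathcal L}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\coal}{\mathrm{coal}}
\newcommand{\full}{\mathrm{full}}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

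\title[OPTIMAL RECOVERY FROM MARKED SUMS]
{Optimal recovery of random mass partitions and collision rates from marked sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Let $P$ be a random mass partition, observed only through a sum
$\sum_jP_jX_j$ with iid marks.  Lenzi showed that, for a suitable real mark,
the law of this sum determines the law of $P$.  We find the best accuracy
with which the law of $P$ can be recovered from $n$ such sums, over all
estimators and all mark distributions.  For real marks the optimal
Wasserstein risk is asymptotic to $\pi^2/\{3(\log\log n)^2\}$.  For marks in
any fixed dimension $D\ge2$ it has exact order $1/\log n$.  Observing the
partitions themselves gives $\pi^2/\{3(\log n)^2\}$.  The contrast between
one and two coordinates persists for finite-dimensional parameters.  With a
real mark, the partition probabilities of $k$ labels, or the collision rates
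of a $\Xi$-coalescent with at most $k$ blocks, can be estimated at a
polynomial rate, and the best exponent is $\exp\{-(1+o(1))\pi\sqrt{2k/3}\}$.
One explicit planar mark gives the rate $n^{-1/2+o(1)}$ for all $k$
simultaneously.  We also prove that a mark identifies all collision measures
only if it identifies all random mass partitions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let
\[
 \K=\Bigl\{p_1\ge p_2\ge\cdots\ge0:\ \sum_{j\ge1}p_j\le1\Bigr\}
\]
be the Kingman simplex.  By a \emph{mark} we mean a nonconstant, centered,
integrable random vector $X$ in some $\R^D$.  If $X_1,X_2,\ldots$ are iid
copies of $X$ and $P\sim\mu\in\cP(\K)$ is independent of them, put
\begin{equation}\label{eq:TX}
 M_X(P)=\sum_{j\ge1}P_jX_j,\qquad T_X\mu=\Law(M_X(P)).
\end{equation}

Pitman~\cite[Corollary~9]{Pitman} proved that, for proper partitions, the
laws of such sums for all finitely supported marks together determine $\mu$.
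Bj\"ornberg et~al.~\cite{BMMU} asked whether fewer marks suffice.  Their
motivation was that marked sums are often accessible in models where the
partition is not.  Lenzi~\cite[Theorem~1.1]{Lenzi} constructed a single real
mark which is \emph{determining}, in the sense that $T_X$ is injective on
$\cP(\K)$.  He deduced that one marked-sum law identifies the collision
measure of a $\Xi$-coalescent.  Continuity of the inverse map is obtained
there by compactness, so it comes with no modulus and no rate of estimation.
We ask how much a marked sum can reveal when the mark is chosen as well as
possible.

Since $p_j\le1/j$, the norm $\|\cdot\|_\infty$ of the sequence space $c_0$
induces the product topology on $\K$.  Let $W$ be the corresponding
$1$-Wasserstein distance; it metrizes weak convergence on $\cP(\K)$.  Define
\begin{equation}\label{eq:risk}
 r_n(X)=\inf_{\widehat\mu}\ \sup_{\mu\in\cP(\K)}\E\,W(\widehat\mu,\mu).
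\end{equation}
Here $\widehat\mu$ is a law on $c_0$ computed, possibly with randomization,
from $n$ independent observations with law $T_X\mu$.  The distribution of $X$
is known, but the individual marks are never observed.

\begin{theorem}[One real coordinate]\label{thm:real}
Every real mark $X$ satisfies
\[
 \liminf_{n\to\infty}\,(\log\log n)^2\,r_n(X)\ge\frac{\pi^2}{3}.
\]
There is a symmetric real mark for which
$(\log\log n)^2r_n(X)\to\pi^2/3$.
\end{theorem}

The proof also gives the best possible modulus of continuity of $T_X^{-1}$
(Remark~\ref{rem:modulus}).  To interpret the rate, let $r_n^{\full}$ be the
risk \eqref{eq:risk} when $n$ independent copies of $P$ are observed.  A
covering argument of the usual kind (see Singh and
P\'oczos~\cite{SinghPoczos}) gives the following benchmark.

\begin{proposition}[Complete observation]\label{prop:full}
As $n\to\infty$, $(\log n)^2\,r_n^{\full}\to\pi^2/3$.
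\end{proposition}

Thus $n$ real marked sums are worth about $\log n$ observed partitions.  The
loss comes from dilation.  Multiplying $p$ by a constant multiplies $M_X(p)$
by the same constant, so on $N$ rays of $\K$ the operator $T_X$ is a
convolution with $N$ inputs and two outputs, one for each sign.  Spectral
factorization turns this rank bound into a determinant inequality.  It says
that only $O(\log n)$ linear combinations of the inputs can be resolved at
precision $1/n$.

The matching mark follows the idea, used by Lenzi and earlier by
Lin~\cite{Lin}, of separating mixed moments through the arithmetic of their
exponents.  We apply it to localized counts of masses, graded so that only
about as many exponents matter as there are cells to be distinguished.

A second coordinate changes the answer, and further coordinates do not change
its order.

\begin{theorem}[Two or more coordinates]\label{thm:vector}
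There is a symmetric mark $X^\circ$ in $\R^2$ such that
\[
 r_n(X^\circ)\le\frac{C}{\log n},\qquad n\ge2.
\]
For every $D$ there is $c_D>0$ such that $r_n(X)\ge c_D/\log n$ for all
$n\ge2$ and all marks $X$ in $\R^D$.
\end{theorem}

We next consider finite-dimensional parameters.  Let $\Phi_k(\mu)$ be the
law of the paintbox partition of $[k]$ directed by $\mu$ \cite{Kingman},
viewed as a probability vector.  Let $r_{n,k}(X)$ be the minimax mean
Euclidean error for estimating $\Phi_k(\mu)$ from $n$ marked sums.

Fix $t>0$, and let $P^\Xi(t)$ be the ranked block frequencies at time $t$ of
the $\Xi$-coalescent started from singletons, in the convention of
Schweinsberg~\cite{Schweinsberg}.  Let $\lambda_k(\Xi)$ be the vector of all
its collision rates from states with at most $k$ blocks.  Write
$r_{n,k}^{\coal}(X)$ for the minimax mean error for estimating
$\lambda_k(\Xi)$ from $n$ copies of $M_X(P^\Xi(t))$, over all $\Xi$ with
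$\Xi(\K)\le1$.

Finally, let $N_k$ be the number of integer partitions of size at most $k$,
and $N_k^\circ$ the number of partitions of $k$ with no part equal to one.

\begin{theorem}[Partition probabilities and collision rates]\label{thm:finite}
Let $k\ge2$, and let $r^\bullet_{n,k}$ denote either $r_{n,k}$ or
$r_{n,k}^{\coal}$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The best exponent for a real mark,
\[
 \gamma_k^\bullet=\sup_{X\ \mathrm{real}}\ \liminf_{n\to\infty}
 \frac{-\log r^\bullet_{n,k}(X)}{\log n},
\]
satisfies
\[
 \frac1{2520\,k^4N_k}\le\gamma_k^\bullet\le\frac{26}{N_k^\circ}.
\]
In particular, $\log\gamma_k^\bullet\sim-\pi\sqrt{2k/3}$ as $k\to\infty$.
\item The planar mark of Theorem~\ref{thm:vector} satisfies
\[
 r^\bullet_{n,k}(X^\circ)\le n^{-1/2}\exp\{O(\log n/\log\log n)\},
\]
where the implied constant may depend on $k$ and $t$.
\end{enumerate}
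\end{theorem}

The upper bounds on the coalescent risks use Lenzi's triangular inversion
\cite[Theorem~4.2]{Lenzi}.  The lower bounds rest on the fact that every
signed measure of total mass zero on $\K$ is proportional to a difference of
two one-time coalescent laws (Proposition~\ref{prop:transfer}).

Quantitative forms of the Cram\'er--Wold theorem, such as those of Bobkov and
G\"otze~\cite{BobkovGotze} and the recent preprint \cite{Restricted}, concern
projections in known directions.  In the tomography model of
Panaretos~\cite{Panaretos} the direction is hidden, but a whole projection is
seen.  In \eqref{eq:TX} each hidden direction $(X_j)$ produces a single
observation.  Nonparametric inference for $\Lambda$-coalescents from other
kinds of data is studied by Koskela et~al.~\cite{Koskela} and Mir\'o Pina
et~al.~\cite{MiroPina}.  We do not determine the optimal constant in
Theorem~\ref{thm:vector}, nor the optimal rate for estimating the whole
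measure $\Xi$.

Section~\ref{sec:tools} collects the tools used in several places.
Sections~\ref{sec:real-lower} and~\ref{sec:real-upper} prove the two halves
of Theorem~\ref{thm:real}, and Sections~\ref{sec:planar}
and~\ref{sec:vector-lower} those of Theorem~\ref{thm:vector}.
Section~\ref{sec:xi} treats coalescents and completes the proof of
Theorem~\ref{thm:finite}.  Proposition~\ref{prop:full} is proved in the
appendix.

\section{Product statistics on the Kingman simplex}\label{sec:tools}

We extend $T_X$ and $\Phi_k$ linearly to finite signed measures, and write
$\|\sigma\|$ for the total mass of $|\sigma|$.  If a parameter has values at
distance $\ell$ under two admissible laws $\mu_+$ and $\mu_-$, then Le Cam's
two-point argument \cite[Chapter~2]{Tsybakov} bounds its minimax risk below by
\begin{equation}\label{eq:lecam}
 \frac\ell2\Bigl(1-\frac n2\,\|T_X(\mu_+-\mu_-)\|\Bigr).
\end{equation}

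For a finitely supported multiindex $\nu=(\nu_i)$, put $|\nu|=\sum_i\nu_i$
and $\wt\nu=\sum_ii\nu_i$.  The set
$\Lambda_m=\{(\nu_i)_{i\ge1}:\wt\nu\le m\}$ lists the multiplicities of the
integer partitions of size at most $m$.  It has $N_m\le2^m$ elements, and the
Hardy--Ramanujan formula \cite{HardyRamanujan} gives
\begin{equation}\label{eq:HR}
 \log N_m\sim\log N_m^\circ\sim\pi\sqrt{2m/3}.
\end{equation}
For $N_m^\circ$ we use $N_m^\circ\le N_m\le(m+1)^2N_m^\circ$, $m\ge2$, which
follows by deleting the parts equal to one and enlarging the largest part.
Let $G_m\subset\K$ consist of the $N_m$ points $\lambda/m$, where $\lambda$
is an integer partition of size at most $m$.  Distinct points of $G_m$ are at
distance at least $1/m$.

Given a family $\chi=(\chi_i)$ of nonnegative functions, define
$S_\nu(p;\chi)\ge0$ by
\begin{equation}\label{eq:S}
 \prod_{j\ge1}\Bigl(1+\sum_iw_i\chi_i(p_j)\Bigr)
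 =\sum_\nu S_\nu(p;\chi)\,w^\nu .
\end{equation}
These statistics arise because $M_X(p)$ has characteristic function
$\prod_j\phi_X(p_ju)$.  If $\sum_{i,j}\chi_i(p_j)\le s$, then
$\sum_{|\nu|=d}S_\nu\le s^d/d!$, and hence
\begin{equation}\label{eq:S-tail}
 \sum_\nu S_\nu\le e^s,\qquad
 \sum_{|\nu|>d}S_\nu\le(es/d)^d\quad(d\ge s).
\end{equation}
We also use
\begin{equation}\label{eq:product}
 \Bigl|\prod_j(1+a_j)-\prod_j(1+a_j')\Bigr|\le e^s\sum_j|a_j-a_j'|
 \quad\text{if }\sum_j|a_j|\le s,\ \sum_j|a_j'|\le s.
\end{equation}
When $\chi_i\le\widetilde\chi_i$ for all $i$, the difference
$S_\nu(p;\widetilde\chi)-S_\nu(p;\chi)$ is nonnegative and at most the
difference of the two products \eqref{eq:S} at $w\equiv1$.  It can therefore
be bounded by \eqref{eq:product}.

Write $V_s(p)=\sum_jp_j^s$ and $V_\lambda=\prod_lV_{\lambda_l}$.  The
paintbox of $p$ is coarser than a given partition of $[k]$ with probability
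$V_\lambda(p)$, where $\lambda$ lists the sizes of its nonsingleton blocks.
By M\"obius inversion, $\Phi_k(\mu)$ and the vector of integrals
$\int V_\lambda\dd\mu$, over $\lambda$ of size at most $k$ with all parts at
least two, are linear functions of each other.  Expanding the products shows
that each such $V_\lambda$ is a linear combination of the monomial symmetric
functions
\begin{equation}\label{eq:monomials}
 S_\nu\bigl(p;(x\mapsto x^i)_{2\le i\le k}\bigr),\qquad\wt\nu\le k.
\end{equation}

Fix a smooth distribution function $H$ with $H(0)=0$ and $H(1)=1$.  For
$0<\delta\le1$ and $i\ge1$, put
\[
 \psi_i^\delta(x)=H\Bigl(\frac{x-i}\delta\Bigr)
                 -H\Bigl(\frac{x-i-1}\delta\Bigr).
\]
This function is nonnegative and supported in $[i,i+2]$.

\begin{lemma}[Random rounding]\label{lem:rounding}
From any real array $(\widehat S_\nu)_{\nu\in\Lambda_m}$ one can compute a
law $\widehat\mu$ on $c_0$ such that, for every $\mu\in\cP(\K)$,
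\[
 W(\widehat\mu,\mu)\le\frac{1/2+\delta}{m}
 +2^m\sum_{\nu\in\Lambda_m}
 \Bigl|\widehat S_\nu-\int S_\nu(mp;\psi^\delta)\,\mu(\dd p)\Bigr|.
\]
\end{lemma}

\begin{proof}
Let $P\sim\mu$, let $U_j$ be independent with distribution function $H$, and
put $K_j=\max\{0,\lfloor mP_j-\delta U_j\rfloor\}$.  Then
$K_j\le mP_j\le K_j+1+\delta$.  The same inequalities hold for the decreasing
rearrangement $\lambda$ of $(K_j)$, which is an integer partition of size at
most $m$.  Define $c(\lambda)\in c_0$ by $c(\lambda)_j=(\lambda_j+1/2)/m$ for
$j\le2m$ and $c(\lambda)_j=0$ otherwise.  Since $P_j\le1/j$,
\begin{equation}\label{eq:centres}
 \|P-c(\lambda)\|_\infty\le(1/2+\delta)/m.
\end{equation}

For $i\ge1$ we have $\Pp(K_j=i\mid P)=\psi_i^\delta(mP_j)$.  The
multiplicities $C_i$ of $\lambda$ therefore satisfy
\[
 \E\prod_iy_i^{C_i}
 =\sum_{\nu\in\Lambda_m}\E S_\nu(mP;\psi^\delta)\prod_i(y_i-1)^{\nu_i}.
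\]
So the law of $\lambda$ is obtained from the expected $S_\nu$ by a linear map
of $\ell^1$ norm at most $2^m$.  Apply this map to $\widehat S$, take the
positive part and normalize it; if it vanishes, take any probability vector.
The last two steps at most double the $\ell^1$ error.  Let $\widehat\mu$ be
the image of the result under $c$.  The points $c(\lambda)$ are within
distance one of each other, so the Wasserstein error in the law of
$c(\lambda)$ is at most half the $\ell^1$ error.
\end{proof}

Our marks are specified through their characteristic functions.  Let
$D\in\{1,2\}$.  For a real even function $g$ on $\R^D$ which is $C^4$ off the
origin and has $g(0)=0$, put
\[
 [g]=\max_{|\alpha|\le4}\ \sup_{u\ne0}\
 |u|^{|\alpha|-3/2}e^{|u|/2}\,|\partial^\alpha g(u)|.
\]

\begin{lemma}[Perturbing a characteristic function]\label{lem:perturb}
If $[g]<\infty$, then $g$ is the Fourier transform of a real even function
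$\check g$ with $\int\check g=0$ and
$|\check g(x)|\le C[g](1+|x|)^{-D-3/2}$.
\end{lemma}

\begin{proof}
Split $g$ by a smooth dyadic partition of unity into pieces supported in
$2^{l-1}\le|u|\le2^{l+1}$, $l\in\Z$.  After rescaling and four integrations
by parts, the inverse transform of the $l$th piece is bounded by
\[
 C[g]\,2^{l(D+3/2)}\exp(-2^{l-2})\,(1+2^l|x|)^{-4}.
\]
Summing over $l$ gives the bound, because $0<D+3/2<4$.  Hence $\check g$ is
integrable, and its integral is $g(0)=0$.
\end{proof}

The isotropic stable law with characteristic function $e^{-|u|^{3/2}}$ has a
density comparable to $(1+|x|)^{-D-3/2}$ \cite{BlumenthalGetoor}.  Thus
$e^{-|u|^{3/2}}+g(u)$ is the characteristic function of a symmetric mark
whenever $[g]$ is below an absolute constant.

\section{An obstruction for every real mark}\label{sec:real-lower}

Throughout this section $X$ is a fixed real mark.  We first arrange that the
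marked sums are neither too small nor too large.

\begin{lemma}\label{lem:range}
For all sufficiently large $n$ and every $p\in\K$ with finitely many positive
coordinates, there is $\theta\in\K$ with $\|\theta-p\|_\infty\le1/n$ and
\begin{equation}\label{eq:range}
 \Pp\bigl(n^{-5}\le|M_X(\theta)|\le n^5\bigr)\ge1-n^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $c>0$ with $\Pp(|X|\ge c)\ge c$.  Adjoin to the masses $(1-1/n)p_j$
another $n$ independent masses, uniform on $[0,n^{-2}]$, and rank the result.
This gives a random $\theta\in\K$ within distance $1/n$ of $p$.  Except with
probability $(1-c)^n$, one of the new masses carries a mark of modulus at
least $c$.  In that case $M_X(\theta)$ has, given the marks, a density
bounded by $n^2/c$.  With Markov's inequality, the event in \eqref{eq:range}
fails with averaged probability at most
$(1-c)^n+2n^{-3}/c+n^{-5}\E|X|$.  This is at most $n^{-2}$ for large $n$, so
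some realization of $\theta$ works.
\end{proof}

Given $\theta^1,\ldots,\theta^N\in\K$ and $f\in L^2(\R_+;\R^N)$, define
\begin{equation}\label{eq:tau}
 \tau_f=\sum_{i=1}^N\int_0^\infty e^{-x}f_i(x)\,\delta_{e^{-x}\theta^i}\dd x .
\end{equation}
By Cauchy--Schwarz, $\|\tau_f\|\le\sqrt N\,\|f\|_2$.  For $a>0$, let
$e_a(x)=\sqrt{2a}\,e^{-ax}$, a unit vector of $L^2(\R_+)$.

We use the matrix factorization theorem of Wiener and
Masani~\cite{WienerMasani} and Helson and
Lowdenslager~\cite{HelsonLowdenslager}, transferred from the disc to a
half-plane.  If $\Omega$ is a bounded measurable Hermitian matrix function on
$\R$ with $\Omega\ge I$, then $\Omega(\xi)=A(\ii\xi)^*A(\ii\xi)$ almost
everywhere, where $A$ and $A^{-1}$ are bounded and holomorphic on
$\{\Re s>0\}$.

\begin{lemma}[Determinant inequality]\label{lem:determinant}
Let $n\ge3$, $N\le n$ and $a>0$, and suppose that $\theta^1,\ldots,\theta^N$
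satisfy \eqref{eq:range}.  There is a real symmetric $N\times N$ matrix $Q$
with
\[
 Q\ge I,\qquad\det Q\le n^{52},
\]
such that for every $v\in\R^N$ some $f\in L^2(\R_+;\R^N)$ satisfies
\begin{equation}\label{eq:hidden}
 \int_0^\infty fe_a=v,\qquad
 \|f\|_2^2\le v^{\mathsf T}Qv,\qquad
 \|T_X\tau_f\|\le2n^{-2}\sqrt{N\,v^{\mathsf T}Qv}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta_i^\pm$ be the law of $-\log|M_X(\theta^i)|$ restricted to the event
$\pm M_X(\theta^i)\in[n^{-5},n^5]$.  Put
$\widetilde\eta_i^\pm(\mathrm dx)=e^x\eta_i^\pm(\mathrm dx)$, a measure of
mass at most $n^5$, and
\[
 (\mathcal Mf)_\pm=\sum_{i=1}^Nf_i*\widetilde\eta_i^\pm .
\]
On each half-line, in the coordinate $y=-\log|z|$, the events in
\eqref{eq:range} contribute to $T_X\tau_f$ the density
$e^{-y}(\mathcal Mf)_\pm(y)$.  This density vanishes for $y<-5\log n$.
Cauchy--Schwarz and \eqref{eq:range} give
\begin{equation}\label{eq:output}
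 \|T_X\tau_f\|\le n^5\|\mathcal Mf\|_2+n^{-2}\sqrt N\,\|f\|_2 .
\end{equation}

For $f\in L^2(\R_+;\CC^N)$, with Laplace transform $\widehat f$, consider
\[
 \mathcal E(f)=\|f\|_2^2+n^{14}\|\mathcal Mf\|_2^2
 =\frac1{2\pi}\int_\R
 \widehat f(\ii\xi)^*\,\Omega(\xi)\,\widehat f(\ii\xi)\dd\xi .
\]
Here $\Omega=I+n^{14}M^*M$, and the symbol $M(\xi)$ of $\mathcal M$ is a
$2\times N$ matrix with entries of modulus at most $n^5$.  Since $M^*M$ has
rank at most two,
\[
 \det\Omega(\xi)\le(1+2Nn^{24})^2\le n^{52}.
\]
Factor $\Omega=A^*A$ and set $Q=A(a)^*A(a)$.  The maximum principle for the
bounded holomorphic function $\det A$ gives $\det Q\le n^{52}$.

By the Paley--Wiener theorem, $A\widehat f=\widehat h$ for some
$h\in L^2(\R_+;\CC^N)$.  The map $f\mapsto h$ is a bijection, and
$\mathcal E(f)=\|h\|_2^2$.  Since $\int fe_a=\sqrt{2a}\,\widehat f(a)$, the
constraint $\int fe_a=v$ is equivalent to $\int he_a=A(a)v$.  Consequently,
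\[
 \min\Bigl\{\mathcal E(f):\int_0^\infty fe_a=v\Bigr\}=|A(a)v|^2=v^*Qv .
\]
As $\mathcal E(\bar f)=\mathcal E(f)\ge\|f\|_2^2\ge|v|^2$, the matrix $Q$ is
real and $Q\ge I$.  The minimizer is unique, so it is real when $v$ is real.
It satisfies \eqref{eq:hidden} by \eqref{eq:output}.
\end{proof}

For such an $f$ we put
\begin{equation}\label{eq:sigma}
 \sigma=\tau_f-\tau_f(\K)\,\delta_0 .
\end{equation}
Since $T_X$ preserves total mass, $|\tau_f(\K)|\le\|T_X\tau_f\|$.  Thus
$\sigma(\K)=0$ and $\|T_X\sigma\|\le2\|T_X\tau_f\|$.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:real}]
Let $n$ be large, and let $m$ be the least positive integer with
$N:=N_m\ge m^5\log n$.  By \eqref{eq:HR},
\begin{equation}\label{eq:m-real}
 \frac1{2m}\sim\frac{\pi^2}{3(\log\log n)^2},
\end{equation}
and $N\le n$.  List $G_m=\{g^1,\ldots,g^N\}$, replace each $g^i$ by a point
$\theta^i$ from Lemma~\ref{lem:range}, and apply
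Lemma~\ref{lem:determinant} with $a=m^2$.

At most $104\,m^4\log n\le N/2$ eigenvalues of $Q$ exceed $1+m^{-4}$.  Let
$\Pi$ be the orthogonal projection onto the span of the other eigenvectors.
Averaging over $\varepsilon\in\{\pm1\}^N$ gives a sign vector for which
$v=\Pi\varepsilon$ has $N/2\le|v|^2\le N$.  Then
$\sum_i|v_i|\ge v\cdot\varepsilon=|v|^2\ge N/2$.  The function $f$ in
\eqref{eq:hidden} satisfies
\[
 \|f-ve_a\|_2^2=\|f\|_2^2-|v|^2\le Nm^{-4}.
\]
Write $\tau_0=\tau_{ve_a}$ and
\[
 w=\frac{\sqrt{2a}}{a+1}\sum_i|v_i|\ge\frac N{2m}.
\]
For $\sigma$ as in \eqref{eq:sigma}, we obtain
\begin{equation}\label{eq:sigma-bounds}
 \|\tau_0\|\le w,\qquad
 \|\sigma-\tau_0\|\le\frac{2N}{m^2}\le\frac{4w}m,\qquad
 \|T_X\sigma\|\le\frac{6N}{n^2}.
\end{equation}

Let $G_-=\{g^i:v_i<0\}$ and
$F(p)=\min\{\dist(p,G_-),1/m\}-1/(2m)$.  Then $F$ is $1$-Lipschitz,
$|F|\le1/(2m)$, and $v_iF(g^i)=|v_i|/(2m)$.  In $\tau_0$ the variable $x$ of
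\eqref{eq:tau} is exponential with mean $1/(a+1)$, and
$\|e^{-x}\theta^i-g^i\|_\infty\le x+1/n$.  Hence
\[
 \int F\dd\sigma
 \ge w\Bigl(\frac1{2m}-\frac1{m^2}-\frac1n\Bigr)-\frac{2w}{m^2}
 \ge\frac w{2m}\Bigl(1-\frac8m\Bigr).
\]
Together with \eqref{eq:sigma-bounds}, this gives $\|\sigma\|=(1+o(1))w$.
The probability measures $\mu_\pm=2\sigma^\pm/\|\sigma\|$ therefore satisfy
\begin{equation}\label{eq:pair}
 W(\mu_+,\mu_-)\ge\frac{1-o(1)}m,\qquad
 \|T_X(\mu_+-\mu_-)\|=O(m/n^2).
\end{equation}
Now \eqref{eq:lecam} and \eqref{eq:m-real} give the claim.
\end{proof}

The smallest eigenvalue of $Q$ controls finite-dimensional parameters.

\begin{proposition}\label{prop:finite-lower}
Let $k\ge2$.  There is $c_k>0$ such that, for all sufficiently large $n$,
some signed measure $\sigma_n$ on $\K$ satisfies
\[
 \sigma_n(\K)=0,\qquad\|\sigma_n\|\le1,\qquad
 \|T_X\sigma_n\|\le2n^{-2},\qquad
 |\Phi_k(\sigma_n)|\ge c_k\,n^{-26/N_k^\circ}.
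\]
\end{proposition}

\begin{proof}
Put $N=N_k^\circ$, and let $\lambda$ range over the partitions of $k$ with no
part equal to one.  The first $k$ power sums in $k$ variables are
algebraically independent.  We can therefore choose $g^1,\ldots,g^N\in\K$,
each with at most $k$ positive coordinates, so that $(V_\lambda(g^i))$ is
invertible.  Replace them by points $\theta^i$ from Lemma~\ref{lem:range}.
Each $V_\lambda$ is continuous on $\K$, so the matrices
$\mathsf V=(V_\lambda(\theta^i))$ have uniformly bounded inverses for large
$n$.

Apply Lemma~\ref{lem:determinant} with $a=k+1$, and let $v$ be a unit
eigenvector for the smallest eigenvalue of $Q$.  Then
$v^{\mathsf T}Qv\le n^{52/N}$.  Since $V_\lambda$ is homogeneous of degree
$k$, the measure \eqref{eq:sigma} satisfies
\[
 \int V_\lambda\dd\sigma
 =\sum_iV_\lambda(\theta^i)\int_0^\infty e^{-(k+1)x}f_i(x)\dd x
 =\frac{(\mathsf Vv)_\lambda}{\sqrt{2a}}.
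\]
Thus $|\Phi_k(\sigma)|$ is bounded away from zero.  With
$B=2\sqrt N\,n^{26/N}$, we have $\|\sigma\|\le B$ and
$\|T_X\sigma\|\le2n^{-2}B$.  Take $\sigma_n=\sigma/B$.
\end{proof}

\section{An optimal real mark}\label{sec:real-upper}

The mark is built in stages that occupy disjoint bands of frequencies.  Let
$(m_s)_{s\ge1}$ be a nondecreasing sequence of positive integers.  Let $b_1$
be a power of $4$, and put
\[
 b_{s+1}=b_s^{7m_s},\qquad R_s=30\,m_s^2N_{m_s},\qquad
 n_s=b_s^{12m_sR_s}.
\]
We assume that $b_s\ge100^{m_s}$ for every $s$.  At stage $s$ we are given
nonnegative $C^4$ functions $\chi_s=(\chi_{s,i})_{1\le i\le m_s}$ on
$[0,\infty)$ such that
\begin{equation}\label{eq:stage}
 \chi_{s,i}=0\text{ off }(1/b_s,3),\qquad
 \|\chi_{s,i}\|_{C^4}\le b_s^5,\qquad
 \sum_i\chi_{s,i}(x)\le m_sx .
\end{equation}

\begin{proposition}[Encoding product statistics]\label{prop:encoding}
If $b_1$ exceeds an absolute constant, there is a symmetric real mark $X$
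with the following property.  For every $s$, every $\nu\in\Lambda_{m_s}$ and
every $n\ge n_s$, the quantity $\int S_\nu(p;\chi_s)\,\mu(\dd p)$ can be
estimated from $n$ marked sums with mean absolute error at most $2/b_s$,
uniformly in $\mu$.
\end{proposition}

\begin{proof}
Let $q_i$ be the $i$th odd prime, so that $q_i\le3^i$.  Define
\begin{gather*}
 w_{s,i}=\frac{b_s^{-3i}}{q_i},\qquad
 g_{s,r}(u)=\sum_{i=1}^{m_s}w_{s,i}^{\,r}\,\chi_{s,i}(b_s^r|u|),\qquad
 g=\sum_{s\ge1}\ \sum_{r=R_s}^{6m_sR_s}g_{s,r}.
\end{gather*}
By \eqref{eq:stage}, $g_{s,r}$ vanishes unless
$b_s^{-r-1}<|u|<3b_s^{-r}$, and
\begin{equation}\label{eq:gsr}
 0\le g_{s,r}(u)\le m_sb_s^{-2r}|u|,\qquad
 [g_{s,r}]\le Cm_s\,b_s^{5-3r+3(r+1)/2}.
\end{equation}
Since $R_s\ge30$, we have $[g]\le C/b_1$.  As $g$ is supported in $[-1,1]$,
the Leibniz rule gives a bound of the same form for $e^{-|u|^{3/2}}g(u)$.  By
Lemma~\ref{lem:perturb}, for large $b_1$ there is a symmetric mark with
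\[
 \phi_X(u)=e^{-|u|^{3/2}}\{1+g(u)\}.
\]

Fix a stage and drop the index $s$.  Put
$\widetilde\chi_i(x)=\sum_{a\ge0}w_i^a\chi_i(b^ax)$.  Then
$0\le\sum_i(\widetilde\chi_i-\chi_i)(x)\le2mb^{-2}x$, so
\eqref{eq:S-tail} and \eqref{eq:product} give
\begin{equation}\label{eq:tilde}
 \sum_\nu S_\nu(p;\widetilde\chi)\le e^{2m},\qquad
 |S_\nu(p;\widetilde\chi)-S_\nu(p;\chi)|\le2me^{2m}b^{-2}.
\end{equation}
Let $R\le r\le2R$ and $0\le x\le1$, and evaluate $g$ at $b^{-r}x$.  All
earlier stages vanish there, by the recursion for $b_s$.  So do the terms of
the present stage with index less than $r$.  The terms with index at least
$r$, continued beyond $6mR$, would sum to $\sum_iw_i^r\widetilde\chi_i(x)$.
By \eqref{eq:gsr}, this continuation and the later stages each contribute a
number in $[0,b^{-6mR}x]$.  Hence
\[
 \Bigl|g(b^{-r}x)-\sum_iw_i^r\widetilde\chi_i(x)\Bigr|\le b^{-6mR}x .
\]
Take the product over $x=p_j$, use \eqref{eq:product}, and expand the factor
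$\exp\{-b^{-3r/2}V_{3/2}(p)\}$.  This gives
\begin{equation}\label{eq:exponential-sum}
 \Bigl|\E\cos(b^{-r}M_X(p))
 -\sum_{\nu}\sum_{\ell\ge0}A_{\nu,\ell}(p)\,y_{\nu,\ell}^{\,r}\Bigr|
 \le e\,b^{-6mR},
\end{equation}
where
\[
 A_{\nu,\ell}(p)=S_\nu(p;\widetilde\chi)\frac{(-V_{3/2}(p))^\ell}{\ell!},
 \qquad
 \frac1{y_{\nu,\ell}}=b^{3(2\wt\nu+\ell)/2}\prod_iq_i^{\nu_i},
\]
and $\sum_{\nu,\ell}|A_{\nu,\ell}(p)|\le e^{2m+1}$.

Because $b^{3/2}$ is a power of two, the numbers $1/y_{\nu,\ell}$ are
distinct integers.  Call a node $y_{\nu,\ell}$ \emph{principal} if
$2\wt\nu+\ell\le2m$.  There are at most $3mN_m$ principal nodes.  Each is at
least $3^{-m}b^{-3m}\ge b^{-4m}$, so any two differ by at least $b^{-8m}$.
Every other node is at most $b^{-3m-3/2}$, and hence at most $1/b$ times any
principal node.

For $\nu\in\Lambda_m$, let $L_\nu$ be the Lagrange polynomial that equals one
at $y_{\nu,0}$ and zero at the other principal nodes.  Its coefficients have
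$\ell^1$ norm at most $(2b^{8m})^{3mN_m}\le b^{R-3}$.  Write
\[
 (y/y_{\nu,0})^RL_\nu(y)=\sum_{r=R}^{2R}c_ry^r,\qquad
 f_\nu(z)=\sum_{r=R}^{2R}c_r\cos(b^{-r}z).
\]
Then $\sum_r|c_r|\le b^{5mR}$, and the polynomial $\sum_rc_ry^r$ has modulus
at most $b^{-3}$ at every nonprincipal node.  By \eqref{eq:tilde} and
\eqref{eq:exponential-sum},
\[
 |\E f_\nu(M_X(p))-S_\nu(p;\chi)|
 \le e\,b^{-mR}+e^{2m+1}b^{-3}+2me^{2m}b^{-2}\le1/b,
\]
where the last step uses $b\ge100^m$.  The empirical mean of $f_\nu$ has
standard deviation at most $b^{5mR}n^{-1/2}\le1/b$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:real}]
Take $m_s=(s+1)^3$ and $\chi_{s,i}(x)=\psi_i^{1/m_s}(m_sx)$.  Since
$m_{s+1}\le7m_s$, the condition $b_s\ge100^{m_s}$ holds for all $s$ once
$b_1$ is large.  So does \eqref{eq:stage}, because
$\|\chi_{s,i}\|_{C^4}\le Cm_s^8$.  For $n_s\le n<n_{s+1}$,
Proposition~\ref{prop:encoding} and Lemma~\ref{lem:rounding} give
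\[
 r_n(X)\le\frac{1/2+1/m_s}{m_s}+\frac{2\cdot4^{m_s}}{b_s}
 =\frac{1+o(1)}{2m_s}.
\]
Moreover, $\log\log b_s=O(s\log s)=o(\sqrt{m_s})$, so \eqref{eq:HR} gives
$\log\log n_s\sim\pi\sqrt{2m_s/3}$.  Since $m_{s+1}\sim m_s$, it follows that
$1/(2m_s)\sim\pi^2/\{3(\log\log n)^2\}$.
\end{proof}

\begin{corollary}\label{cor:finite-upper}
For every $k\ge2$ there is a real mark with
$r_{n,k}(X)=O(n^{-1/(2520k^4N_k)})$.
\end{corollary}

\begin{proof}
Take $m_s=k$, $\chi_{s,1}=0$, and
$\chi_{s,i}(x)=x^iH(b_sx-1)\zeta(x)$ for $2\le i\le k$.  Here $\zeta$ is a
smooth cutoff, equal to one on $[0,1]$ and supported so close to that
interval that $\sum_i\chi_{s,i}(x)\le kx$.  Then \eqref{eq:stage} holds for
large $b_1$.  Only masses below $2/b_s$ are affected by the cutoffs.  By
\eqref{eq:product}, the statistics $S_\nu(p;\chi_s)$ with $\nu_1=0$ are
within $C_k/b_s$ of the monomials \eqref{eq:monomials}.  Hence
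$r_{n,k}(X)\le C_k'/b_s$ for $n_s\le n<n_{s+1}$.  Finally,
$n_{s+1}=b_s^{2520k^4N_k}$.
\end{proof}

\begin{remark}[The optimal modulus of continuity]\label{rem:modulus}
Put
\[
 \omega_X(\delta)=\sup\{W(\mu,\mu'):\|T_X(\mu-\mu')\|\le\delta\}.
\]
For every real mark, \eqref{eq:pair} with $n=\lceil1/\delta\rceil$ gives
\[
 \omega_X(\delta)\ge\frac{2\pi^2+o(1)}{3(\log\log(1/\delta))^2}
 \qquad(\delta\downarrow0).
\]
Equality holds for the mark constructed for Theorem~\ref{thm:real}.  Indeed,
\eqref{eq:lecam} with $n=\lfloor\delta^{-1/2}\rfloor$ gives
$\omega_X(\delta)\le(2+o(1))r_n(X)$.
\end{remark}

\section{A planar mark}\label{sec:planar}

In the plane, the variables $w_i$ in \eqref{eq:S} can depend on the direction
of the frequency, which dilation does not change.  We make them trace a $C^4$
curve through a product of Cantor sets, on which polynomial interpolation has
only exponential cost.  This is in the spirit of the smooth nonpluripolar
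curve of Diederich and Forn{\ae}ss~\cite{DiederichFornaess}.

Let $h\ge0$ be a nonzero smooth radial function supported in the disc of
radius $1/2$, and put
\[
 \phi_1(|u|)=e^{-|u|^{3/2}}\,\frac{(h*h)(u)}{\int h^2}.
\]
This is the characteristic function of the stable law convolved with a
Schwartz density.  That convolution has a finite first moment and a density
at least $c(1+|x|)^{-7/2}$.  Also, $\phi_1$ vanishes on $[1,\infty)$, and
$0\le1-\phi_1(x)\le C_0x$.  For $i\ge1$ and $x\ge0$, define
\begin{gather*}
 \chi_0(x)=1-\phi_1(x)-H(x-1),\\
 \chi_{2i-1}(x)=\psi_i^1(x),\qquad
 \chi_{2i}(x)=x^{i+1}\{1-H(x-1)\}.
\end{gather*}
These functions are nonnegative.  With $\cI_0=\{0,1,3,5,\ldots\}$, we have
$\sum_{i\in\cI_0}\chi_i=1-\phi_1$.

Enumerate the pairs $(i,l)$, $i\ge0$, $l\ge1$, in nondecreasing order of
$(i+1)l^2$, and let $r(i,l)\ge1$ be the rank of $(i,l)$.  Since
$\sum_ll^{-2}<2$, we have $r(i,l)\le2(i+1)l^2$.  Let $\Gamma:\R\to[0,1]$ be
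smooth and $1$-periodic, equal to zero on $[0,1/12]$ and to one on
$[1/4,1/3]$.  For $0<\varepsilon<1$, put
\[
 z_i(\vartheta)=\varepsilon\sum_{l\ge1}e^{-13(i+1)l^2}\,
 \Gamma\bigl(4^{r(i,l)-1}\vartheta/\pi\bigr),\qquad
 w_i(\vartheta)=z_i(\vartheta)-\tfrac12\1_{\{i\in\cI_0\}}.
\]
In polar coordinates $u=x(\cos\vartheta,\sin\vartheta)$, set
\begin{equation}\label{eq:planar-cf}
 \phi(u)=1+\sum_{i\ge0}w_i(\vartheta)\chi_i(x)
 =\frac{1+\phi_1(x)}2+\sum_{i\ge0}z_i(\vartheta)\chi_i(x).
\end{equation}

The functions $z_i$ are $\pi$-periodic, so $\phi$ is even.  Since
$4^8e^{-13}<e^{-1}$, we have $\|z_i\|_{C^4}\le C\varepsilon e^{-i}$.  Direct
differentiation gives
\[
 [z_i\chi_i]\le C(i+1)^4e^{i/2}\|z_i\|_{C^4}.
\]
Hence $[\sum_iz_i\chi_i]\le C\varepsilon$.  By Lemma~\ref{lem:perturb}, we
can fix $\varepsilon$ so that \eqref{eq:planar-cf} is the characteristic
function of a symmetric mark.  This mark is $X^\circ$.

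Write each integer $j\ge0$ in binary as $\sum_{l\ge1}d_l(j)2^{l-1}$.  For a
finitely supported $\nu=(\nu_i)_{i\ge0}$, let
\[
 \vartheta_\nu=\pi\sum_{i,l}d_l(\nu_i)\,4^{-r(i,l)}.
\]
Modulo one, $4^{r(i,l)-1}\vartheta_\nu/\pi$ lies in
$d_l(\nu_i)/4+[0,1/12]$.  Therefore
\begin{equation}\label{eq:nodes}
 w_i(\vartheta_\nu)=y_i(\nu_i),\qquad
 y_i(j):=\varepsilon\sum_{l\ge1}d_l(j)e^{-13(i+1)l^2}
 -\tfrac12\1_{\{i\in\cI_0\}}\in[-1,1].
\end{equation}
For a set $\cI$ of indices and an integer $M\ge1$, let $L(\cI,M)$ consist of
the multiindices supported in $\cI$ with $\sum_i(i+1)\nu_i\le M$.  It has at
most $2^M$ elements.

\begin{lemma}[Interpolation]\label{lem:interpolation}
Let $L=L(\cI,M)$.  Any real values at the points
$y(\nu)=(y_i(\nu_i))_{i\in\cI}$, $\nu\in L$, are taken by a unique polynomial
$\sum_{\nu\in L}a_\nu w^\nu$.  The sum $\sum_\nu|a_\nu|$ is at most $e^{CM}$
times the largest modulus of these values, with $C$ independent of $\cI$ and
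$M$.
\end{lemma}

\begin{proof}
If the binary digits of $j$ and $j'$ first differ at position $l$, then
$2^{l-1}$ divides $j-j'$, and
$|y_i(j)-y_i(j')|\ge(\varepsilon/2)e^{-13(i+1)l^2}$.  For fixed
$j\in\{0,\ldots,d\}$, at most $2^{1-l}d$ other elements of that set are
congruent to $j$ modulo $2^{l-1}$.  Hence
\[
 \prod_{0\le j'\le d,\ j'\ne j}|y_i(j)-y_i(j')|
 \ge\Bigl(\frac\varepsilon2\Bigr)^d
 \exp\Bigl\{-13(i+1)d\sum_{l\ge1}l^22^{1-l}\Bigr\}.
\]
The weights of the divided difference at $y_i(0),\ldots,y_i(d)$ therefore
have $\ell^1$ norm at most $e^{C(i+1)d}$.  For $\nu\in L$, the tensor product
of the divided differences of orders $\nu_i$ has norm at most $e^{CM}$.  It
uses only the points $y(\nu')$ with $\nu'\le\nu$, and these $\nu'$ belong to
$L$.

Since $L$ is downward closed, the Newton products
$\prod_i\prod_{j<\nu_i}(w_i-y_i(j))$, $\nu\in L$, form a basis of the
polynomials in question.  This basis is dual to the tensor divided
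differences; compare \cite{DynFloater}.  The coefficients of each Newton
product have $\ell^1$ norm at most $2^M$.  This proves the bound and
uniqueness.  Existence follows by counting dimensions.
\end{proof}

Suppose that $x>0$ and that $\chi_i$ vanishes on $[0,x]$ for every
$i\in\cI_0\setminus\cI$.  For $\nu\in L=L(\cI,M)$, the characteristic
function of $T_{X^\circ}\mu$ at $x(\cos\vartheta_\nu,\sin\vartheta_\nu)$ is
then, by \eqref{eq:planar-cf} and \eqref{eq:nodes},
\[
 \sum_{\nu'}y(\nu)^{\nu'}\,\E S_{\nu'}(xP;\chi).
\]
Here and below, $\nu'$ ranges over the multiindices supported in $\cI$.
Interpolate the real part of the empirical characteristic function at these
frequencies by Lemma~\ref{lem:interpolation}, and call the coefficients
$\widehat S_\nu$.  The largest sampling error has mean at most
$2^Mn^{-1/2}$.  Hence, for an absolute constant $C_1$,
\begin{equation}\label{eq:planar-error}
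 \E\sum_{\nu\in L}\bigl|\widehat S_\nu-\E S_\nu(xP;\chi)\bigr|
 \le e^{C_1M}\Bigl(n^{-1/2}
 +\sup_{p\in\K}\sum_{\nu'\notin L}S_{\nu'}(xp;\chi)\Bigr).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:vector}]
Take $\cI=\cI_0$, $x=m$ and $M=(K+2)m$, where $K\ge C_0$ is an integer.
Since $\psi_i^1$ vanishes on $[0,i]$, we have $S_{\nu'}(mp;\chi)=0$ unless
$\sum_ii\nu'_{2i-1}\le m$.  A nonzero term with $\nu'\notin L$ thus has
$\nu_0'>Km$.  By \eqref{eq:S-tail}, these terms sum to at most
$(eC_0/K)^{Km}$.  Fix $K$ so large that
$e^{C_1(K+2)}(eC_0/K)^K\le1/4$.  The statistics required in
Lemma~\ref{lem:rounding}, with $\delta=1$, are among those indexed by
$\nu\in L$ with $\nu_0=0$.  Therefore
\[
 r_n(X^\circ)\le\frac3{2m}
 +2^m\bigl(4^{-m}+e^{C_1(K+2)m}n^{-1/2}\bigr).
\]
Take $m=\lceil c\log n\rceil$ with $c>0$ small.
\end{proof}

\begin{proposition}\label{prop:planar-finite}
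For every $k\ge2$,
$r_{n,k}(X^\circ)\le n^{-1/2}\exp\{O(\log n/\log\log n)\}$.
\end{proposition}

\begin{proof}
Take $\cI=\{0,2,4,\ldots,2k-2\}$, $x=1$ and $M=2kd$, where
$d=\lceil\log n/\log\log n\rceil$.  The functions of odd index vanish on
$[0,1]$, so \eqref{eq:planar-error} applies.  Every $\nu'\notin L$ has
$|\nu'|>d$.  By \eqref{eq:S-tail}, these terms sum to at most
$\{e(C_0+k)/d\}^d\le n^{-1/2}$ for large $n$.  Since $\chi_{2i}$ is the power
of degree $i+1$ on $[0,1]$, the statistics indexed by $L$ include all the
monomials \eqref{eq:monomials} once $d\ge k$.
\end{proof}

\section{An obstruction in every dimension}\label{sec:vector-lower}

We prove the lower bound in Theorem~\ref{thm:vector}.  Constants in this
section depend only on $D$.  Fix a smooth probability density supported in
$[0,1]$, with characteristic function $\kappa$, and let $U_j$ be iid with
this density.  For a large integer $J$, put $m=8J^2$.  For
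$\varepsilon\in\{0,1\}^J$, let $\mu_\varepsilon$ be the law of the mass
partition with masses
\[
 Y_j/m,\qquad Y_j=4j+2\varepsilon_j+U_j,\qquad1\le j\le J.
\]
The $Y_j$ increase with $j$ and have sum less than $m$.  The supports of
distinct $\mu_\varepsilon$ are at distance at least $1/m$.

The first lemma bounds total variation by expressions that factor over the
masses.  Let $I=(i_1,\ldots,i_\rho)$ be a list of $\rho\le D$ distinct
elements of $[J]$; there are at most $(J+1)^D$ such lists.  Given linearly
independent vectors $x_I=(x_{i_1},\ldots,x_{i_\rho})$, let $E_r$ be the span
of the first $r$ of them.  Put $d_r=\dist(x_{i_r},E_{r-1})$ and
$d_{\rho+1}=0$.  For $j\notin I$, let $B_j$ be the set of $x\in\R^D$ such
that
\[
 \dist(x,E_{r-1})\le d_r\qquad(1\le r\le\rho+1),
\]
with strict inequality whenever $r\le\rho$ and $j<i_r$.  For $u\in\R^D$,
define
\begin{equation}\label{eq:arrays}
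 h_j(\beta)=\E\bigl[e^{\ii(4j+2\beta)u\cdot X}\,\kappa(u\cdot X)\,
 \1_{\{X\in B_j\}}\bigr],\qquad j\notin I,\quad\beta\in\{0,1\}.
\end{equation}
Let $\mathcal H_I$ be the set of arrays $h$ obtained as $x_I$ and $u$ vary.

\begin{lemma}[Reduction to products]\label{lem:pivot}
For real coefficients $a_\varepsilon$ and
$\sigma=\sum_\varepsilon a_\varepsilon\mu_\varepsilon$,
\[
 \|T_X\sigma\|\le(CJ)^{3D}\sup
 \Bigl|\sum_\varepsilon a_\varepsilon\,G(\varepsilon_I)
 \prod_{j\notin I}h_j(\varepsilon_j)\Bigr|.
\]
The supremum is over all $I$, all $h\in\mathcal H_I$, and all functions $G$
of $\varepsilon_I=(\varepsilon_i)_{i\in I}$ with $|G|\le1$.
\end{lemma}

\begin{proof}
Select pivots from $X_1,\ldots,X_J$ greedily.  Let $i_r$ be the least index
that maximizes the distance to the span of the previous pivots, and stop when
this maximum is zero.  A given list $I$ is selected exactly when $X_I$
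satisfies a condition involving only these vectors and $X_j\in B_j$ for every
$j\notin I$.

Work on this event.  Let $v_r$ be the component of $X_{i_r}$ orthogonal to
$E_{r-1}$, and put $\xi_r(x)=x\cdot v_r/|v_r|^2$.  Then
$X_j=\sum_r\xi_r(X_j)v_r$ and $|\xi_r(X_j)|\le1$ for all $j$.  Thus
$Z=\sum_jY_jX_j$ is determined by $\xi(Z)\in(-m,m)^\rho$.  For $l\in\Z^\rho$,
define $u_l$ by $u_l\cdot x=\pi\,l\cdot\xi(x)/m$.  Given the marks, the
Fourier coefficients of the law of $\xi(Z)$ on this cube are
\begin{equation}\label{eq:fourier}
 \prod_{j=1}^Je^{\ii(4j+2\varepsilon_j)u_l\cdot X_j}\,\kappa(u_l\cdot X_j).
\end{equation}
The number $(m/\pi)\,u_l\cdot X_{i_r}$ equals $l_r$ plus a linear function of
$l_1,\ldots,l_{r-1}$.  Since $\kappa$ decays rapidly, summing successively
over $l_\rho,\ldots,l_1$ gives
\begin{equation}\label{eq:lattice-sum}
 \sum_{l\in\Z^\rho}\prod_{i\in I}|\kappa(u_l\cdot X_i)|\le(Cm)^\rho .
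\end{equation}

In particular, the coefficients \eqref{eq:fourier} are absolutely summable.
Let $f$ be a Borel function with $|f|\le1$.  Then
$\E[f(Z)\mid X_1,\ldots,X_J]$ is the sum of \eqref{eq:fourier} against the
Fourier coefficients of $\xi\mapsto f(\sum_r\xi_rv_r)$.  The latter have
modulus at most one and, like $u_l$, depend on the marks only through $X_I$.
Integrating out the $X_j$ with $j\notin I$ over the sets $B_j$ produces the
factors \eqref{eq:arrays}.  Now sum against $a_\varepsilon$, apply
\eqref{eq:lattice-sum}, integrate over $X_I$, and sum over $I$.
\end{proof}

The arrays have a polynomial covering number, whatever the law of $X$.  The
proof is the sampling argument of Dudley~\cite{Dudley}.

\begin{lemma}\label{lem:net}
For $0<\eta<1/2$, the set $\mathcal H_I$ contains an $\eta$-net for the
maximum norm with at most $(CJ/\eta)^C$ elements.
\end{lemma}

\begin{proof}
An array is specified by $u$, the coefficients of the quadratic forms
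$\dist(\cdot,E_{r-1})^2$, and the numbers $d_r^2$.  These form a parameter in
$\R^q$, with $q$ bounded in terms of $D$.  Take a grid of mesh $\eta/(CJ)$ in
$[-C/\eta,C/\eta]$.  For $x\in\R^d$, record the signs of
$\dist(x,E_{r-1})^2-d_r^2$ for all $r$, and of $u\cdot x-y$ for all grid
points $y$.  For fixed $x$, these are the signs of at most $CJ\eta^{-2}$
affine functions of the parameter.

The function $y\mapsto e^{\ii(4j+2\beta)y}\kappa(y)$ is $(4J+3)$-Lipschitz
and has modulus at most $C/|y|$.  If two parameters give the same record at
$x$, their integrands in \eqref{eq:arrays} therefore differ at $x$ by at most
$\eta/2$.  If their arrays are at distance greater than $\eta$, their records
at $X$ must then differ with probability at least $\eta/4$.

Take $R\ge2$ arrays at mutual distances greater than $\eta$.  By a union
bound, $s=\lceil8\eta^{-1}\log R\rceil$ independent copies of $X$ distinguish
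all pairs with positive probability.  A family of $A$ affine functions on
$\R^q$ has at most $(2A+1)^q$ sign vectors.  Hence
$R\le(CJ\eta^{-3}\log R)^q$, which implies $R\le(CJ/\eta)^C$.  A maximal
separated family is the required net.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:vector}]
Put $\eta=e^{-cJ}$ and choose the nets of Lemma~\ref{lem:net}.  For a list
$I$ and an element $h^0$ of its net, set $h_j^0\equiv1$ for $j\in I$.  Let
$\mathcal V(I,h^0)$ be the complex span of the functions
\[
 G(\varepsilon_A)\prod_{j\notin A}h_j^0(\varepsilon_j),\qquad
 A\subset[J],\quad|A|\le J/3,
\]
with $G$ arbitrary.  For each $j$, choose a basis of the functions on
$\{0,1\}$ such that $h_j^0$ is a multiple of the first element.  Then
$\mathcal V(I,h^0)$ lies in the span of the tensor products that use the
second element at most $J/3$ times.  By Hoeffding's inequality,
\[
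 \dim\mathcal V(I,h^0)\le\sum_{i\le J/3}\binom Ji\le2^Je^{-J/18}.
\]
If $c$ is small and $J$ is large, annihilating all these spaces and the
constants imposes fewer than $2^J$ real linear conditions on
$(a_\varepsilon)$.  Choose a real solution with
$\sum_\varepsilon|a_\varepsilon|=2$, and put
$\sigma=\sum_\varepsilon a_\varepsilon\mu_\varepsilon$.

Given $h\in\mathcal H_I$, choose $h^0$ in the net within distance $\eta$, and
expand
\[
 G(\varepsilon_I)\prod_{j\notin I}
 \bigl\{h_j^0(\varepsilon_j)+(h_j-h_j^0)(\varepsilon_j)\bigr\}.
\]
For $J\ge12D$, every term with at most $J/4$ factors $h_j-h_j^0$ belongs to
$\mathcal V(I,h^0)$ and is annihilated.  The other terms have total modulus
at most $2^J\eta^{J/4}$.  For large $J$, Lemma~\ref{lem:pivot} gives
\[
 \|T_X\sigma\|\le2(CJ)^{3D}\,2^Je^{-cJ^2/4}\le e^{-cJ^2/8}.
\]
The measures $\sigma^+$ and $\sigma^-$ are probability measures whose
supports are at distance at least $1/m$.  Take
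$J=\lceil C'\sqrt{\log n}\,\rceil$, with $C'$ so large that these estimates
apply and $\|T_X\sigma\|\le1/n$ for all $n\ge2$.  Then \eqref{eq:lecam} gives
$r_n(X)\ge1/(4m)\ge c_D/\log n$.
\end{proof}

\section{Collision rates of a \texorpdfstring{$\Xi$}{Xi}-coalescent}
\label{sec:xi}

We first record that the inversion in \cite{Lenzi} is stable at each fixed
level.

\begin{lemma}\label{lem:lipschitz}
On $\{\Xi:\Xi(\K)\le1\}$, the vectors $\lambda_k(\Xi)$ and
$\Phi_k(\Law(P^\Xi(t)))$ are Lipschitz functions of each other.  Consequently
$r_{n,k}^{\coal}(X)\le C_{k,t}\,r_{n,k}(X)$ for every mark $X$.
\end{lemma}

\begin{proof}
All collision rates are at most $\Xi(\K)\le1$.  The second vector is a row of
the exponential of a matrix that is linear in $\lambda_k(\Xi)$, so it is a
Lipschitz function of the first.

For the converse, let $2\le b\le k$.  Let $y_b^0$ be the probability that the
restriction to $[b]$ still consists of singletons at time $t$, and let $y_b'$
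be the row of probabilities of its other states.  Let $\varrho_b$ be the row
of rates out of the singleton state, with sum $R_b$, and put $R_1=0$.  By
\cite[Lemma~4.1 and the proof of Theorem~4.2]{Lenzi},
\[
 R_b=-t^{-1}\log y_b^0,\qquad
 y_b'=\varrho_b\int_0^te^{-R_bs}e^{(t-s)B_b}\dd s .
\]
The matrix $B_b$ is triangular.  Each of its nonzero entries is an entry of
$\varrho_{b'}$ or equals $-R_{b'}$ for some $b'<b$.  Whatever real values
these entries take, the integral is triangular with positive diagonal.

The recursion therefore defines a smooth map on the probability vectors on
partitions of $[k]$ with $y_k^0>0$.  This map is Lipschitz on the compact
convex set where $y_k^0\ge e^{-tk^2}$, which contains all the vectors in
question.  To estimate $\lambda_k(\Xi)$, project an estimator of $\Phi_k$
onto this set and apply the map.
\end{proof}

One-time coalescent laws form a proper subset of $\cP(\K)$.  Their
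differences nevertheless point in every direction.

\begin{proposition}[Differences of coalescent laws]\label{prop:transfer}
Let $\sigma$ be a signed measure on $\K$ with $\sigma(\K)=0$ and
$\|\sigma\|\le1/8$.  There are collision measures $\Xi_+$ and $\Xi_-$ of mass
at most $\|\sigma\|/t$, and $c\in[e^{-1/8},1]$, such that
\[
 \Law(P^{\Xi_+}(t))-\Law(P^{\Xi_-}(t))=c\,\sigma .
\]
\end{proposition}

\begin{proof}
For $\mu,\mu'\in\cP(\K)$, let $\mu*\mu'$ be the law of the ranked frequencies
obtained by coagulating a paintbox directed by $\mu$ with an independent
paintbox directed by $\mu'$.  Coagulation is associative and preserves
exchangeability \cite[Section~4.2]{Bertoin}.  Thus $*$ makes the finite
signed measures on $\K$ a Banach algebra with unit $\delta_0$.

Let $\Delta$ be a finite nonnegative measure and $\Xi=t^{-1}V_2\Delta$.  In
the Poisson construction of the $\Xi$-coalescent
\cite{Schweinsberg,Bertoin}, independent paintboxes arrive with intensity
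$\Delta/t$.  Hence
\begin{equation}\label{eq:compound}
 \Law(P^\Xi(t))=e^{-\Delta(\K)}\sum_{j\ge0}\frac{\Delta^{*j}}{j!}.
\end{equation}

On the ball $\|\Delta\|\le2\|\sigma\|$ of signed measures, consider
\[
 \Psi(\Delta)=\sigma-\sum_{j\ge2}
 \frac{(\Delta^+)^{*j}-(\Delta^-)^{*j}}{j!}.
\]
Jordan decompositions satisfy
$\|\Delta_1^+-\Delta_2^+\|+\|\Delta_1^--\Delta_2^-\|=\|\Delta_1-\Delta_2\|$.
Telescoping the powers shows that $\Psi$ has Lipschitz constant at most
$e^{1/4}-1<1/2$.  Since $\Psi(0)=\sigma$, it maps the ball into itself and
has a fixed point $\Delta$.  This means that
\[
 \sum_{j\ge0}\frac{(\Delta^+)^{*j}}{j!}
 -\sum_{j\ge0}\frac{(\Delta^-)^{*j}}{j!}=\sigma .
\]
Taking total masses gives $\Delta^+(\K)=\Delta^-(\K)\le\|\sigma\|$.  By
\eqref{eq:compound}, we may take $\Xi_\pm=t^{-1}V_2\Delta^\pm$ and
$c=e^{-\Delta^+(\K)}$.
\end{proof}

This gives a converse to \cite[Corollary~4.3]{Lenzi}.

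\begin{corollary}
Let $X$ be a mark and $t>0$.  The law of $M_X(P^\Xi(t))$ determines $\Xi$
among all collision measures of mass at most one if and only if $X$ is
determining.
\end{corollary}

\begin{proof}
Sufficiency follows from \cite[Theorem~1.3]{Lenzi}, by which
$\Law(P^\Xi(t))$ determines $\Xi$.  If $T_X\mu=T_X\mu'$ with $\mu\ne\mu'$,
apply Proposition~\ref{prop:transfer} to a small multiple of $\mu-\mu'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The lower bound on $\gamma_k^\bullet$ follows from
Corollary~\ref{cor:finite-upper} and Lemma~\ref{lem:lipschitz}.  Part~(ii)
follows from Proposition~\ref{prop:planar-finite} and the same lemma.

Let $X$ be a real mark, and take $\sigma_n$ from
Proposition~\ref{prop:finite-lower}.  Apply \eqref{eq:lecam} to
$\mu_\pm=\sigma_n^\pm+(1-\|\sigma_n\|/2)\delta_0$.  This gives
$r_{n,k}(X)\ge c\,n^{-26/N_k^\circ}$ for large $n$.  For coalescents, apply
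Proposition~\ref{prop:transfer} to $\min\{t,1/8\}\,\sigma_n$.  The resulting
collision measures have mass at most one, and their marked-sum laws differ by
at most $2n^{-2}$ in norm.  By Lemma~\ref{lem:lipschitz}, their rate vectors
differ by at least $c\,n^{-26/N_k^\circ}$.  So \eqref{eq:lecam} gives a bound
of the same order for $r_{n,k}^{\coal}(X)$.  Hence
$\gamma_k^\bullet\le26/N_k^\circ$, and \eqref{eq:HR} gives the asymptotic
formula.
\end{proof}

\appendix
\section{Complete observation}\label{app:full}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
For the upper bound, let $m$ be the largest integer with $m^4N_m\le n$.
Round each observed partition as in the proof of Lemma~\ref{lem:rounding},
with $\delta=1/m$, and let $\widehat\mu$ be the empirical law of the points
$c(\lambda)$.  An empirical law on $N_m$ points has mean $\ell^1$ error at
most $\sqrt{N_m/n}\le m^{-2}$.  By \eqref{eq:centres},
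$r_n^{\full}\le(1+o(1))/(2m)$.

For the lower bound, put $s=\lceil n\log n\rceil$, and let $m$ be the least
integer with $N_m\ge s\log n$.  Draw $g_1,\ldots,g_s$ independently and
uniformly from $G_m$, and let $\mu=s^{-1}\sum_l\delta_{g_l}$.  Generate the
observations by sampling $n$ indices.  Let $A$ be the set of points $g_l$
whose indices were not sampled, and put
$F=\min\{\dist(\cdot,A),1/(2m)\}$.  Then $F$ is $1$-Lipschitz and
$\int F\dd\mu\le n/(2ms)$.  Given the sampled indices and the observations,
the remaining $g_l$ are still independent and uniform.  Each point of $c_0$
is at distance less than $1/(2m)$ from at most one point of $G_m$.  Hence
every estimator satisfies
\[
 \E\,W(\widehat\mu,\mu)\ge\E\int F\dd(\widehat\mu-\mu)
 \ge\frac1{2m}\Bigl(1-\frac s{N_m}-\frac ns\Bigr)=\frac{1-o(1)}{2m}.
\]
For both choices of $m$, \eqref{eq:HR} gives
$1/(2m)\sim\pi^2/\{3(\log n)^2\}$.
\end{proof}

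\begin{thebibliography}{99}

\bibitem{Bertoin}
J.~Bertoin, \emph{Random fragmentation and coagulation processes}, Cambridge
University Press, 2006.

\bibitem{BMMU}
J.~E. Bj\"ornberg, C.~Mailler, P.~M\"orters, and D.~Ueltschi,
\emph{Characterising random partitions by random colouring}, Electron.
Commun. Probab. \textbf{25} (2020); arXiv:1907.05960.

\bibitem{BlumenthalGetoor}
R.~M. Blumenthal and R.~K. Getoor, \emph{Some theorems on stable processes},
Trans. Amer. Math. Soc. \textbf{95} (1960), 263--273.

\bibitem{BobkovGotze}
S.~G. Bobkov and F.~G\"otze, \emph{Quantified Cram\'er--Wold continuity
theorem for the Kantorovich transport distance}, arXiv:2412.10276.

\bibitem{DiederichFornaess}
K.~Diederich and J.~E. Forn{\ae}ss, \emph{A smooth curve in $\mathbb C^2$
which is not a pluripolar set}, Duke Math. J. \textbf{49} (1982), 931--936.

\bibitem{Dudley}
R.~M. Dudley, \emph{Central limit theorems for empirical measures}, Ann.
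Probab. \textbf{6} (1978), 899--929.

\bibitem{DynFloater}
N.~Dyn and M.~S. Floater, \emph{Multivariate polynomial interpolation on
lower sets}, J. Approx. Theory \textbf{177} (2014), 34--42.

\bibitem{HardyRamanujan}
G.~H. Hardy and S.~Ramanujan, \emph{Asymptotic formulae in combinatory
analysis}, Proc. London Math. Soc. (2) \textbf{17} (1918), 75--115.

\bibitem{HelsonLowdenslager}
H.~Helson and D.~Lowdenslager, \emph{Prediction theory and Fourier series in
several variables}, Acta Math. \textbf{99} (1958), 165--202.

\bibitem{Kingman}
J.~F.~C. Kingman, \emph{The representation of partition structures}, J.
London Math. Soc. (2) \textbf{18} (1978), 374--380.

\bibitem{Koskela}
J.~Koskela, P.~A. Jenkins, and D.~Span\`o, \emph{Bayesian non-parametric
inference for $\Lambda$-coalescents: posterior consistency and a parametric
method}, Bernoulli \textbf{24} (2018), 2122--2153.

\bibitem{Lenzi}
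J.~Lenzi, \emph{One marked-sum law determines random mass partitions and
$\Xi$-coalescents}, arXiv preprint, September 2026.

\bibitem{Lin}
Lin (2016), Theorem~2.2.1 in the arXiv version, as cited in
\cite[Section~1]{Lenzi}.

\bibitem{MiroPina}
V.~Mir\'o Pina, \'E.~Joly, and A.~Siri-J\'egousse, \emph{Estimating the
Lambda measure in multiple-merger coalescents}, Theor. Popul. Biol.
\textbf{154} (2023), 94--101.

\bibitem{Panaretos}
V.~M. Panaretos, \emph{On random tomography with unobservable projection
angles}, Ann. Statist. \textbf{37} (2009), 3272--3306.

\bibitem{Pitman}
J.~Pitman, \emph{Random weighted averages, partition structures and
generalized arcsine laws}, arXiv:1804.07896.

\bibitem{Schweinsberg}
J.~Schweinsberg, \emph{Coalescents with simultaneous multiple collisions},
Electron. J. Probab. \textbf{5} (2000), no.~12, 1--50.

\bibitem{Restricted}
\emph{Sharp stability for restricted Cram\'er--Wold projections}, preprint,
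arXiv:2612.32456.

\bibitem{SinghPoczos}
S.~Singh and B.~P\'oczos, \emph{Minimax distribution estimation in
Wasserstein distance}, arXiv:1802.08855.

\bibitem{Tsybakov}
A.~B. Tsybakov, \emph{Introduction to nonparametric estimation}, Springer,
2009.

\bibitem{WienerMasani}
N.~Wiener and P.~Masani, \emph{The prediction theory of multivariate
stochastic processes.~I}, Acta Math. \textbf{98} (1957), 111--150.

\end{thebibliography}

\end{document}
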